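# Exact minimal length corrections to the Hawking temperature of Dirac particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the emission of massless Dirac particles obeying a generalized uncertainty principle (GUP) from static, spherically symmetric black holes, without the Hamilton-Jacobi approximation and without expanding in the minimal length $\alpha$. In the radial sector the low-frequency Hawking temperature is found in closed form for every asymptotically flat non-extremal metric, every $\alpha$ and a wide class of GUPs. For the quadratic GUP we also characterize the radial spectrum at finite frequency and find the exact low-frequency temperature of every partial wave. We prove that the tunneling residue, completed by terms of higher order in $\hbar$, is the asymptotic expansion of the exact result. These extra terms already matter at order $\alpha^2$. For the Schwarzschild black hole the radial temperature lies below Hawking's and tends to $1/(2\alpha)$ as the mass vanishes. The corresponding entropy is $A/4+(\pi\alpha^2/8)\ln A+\dots$, with no calibration factor.

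&nbsp;

Many approaches to quantum gravity predict that sufficiently short distances cannot be resolved [1]. A simple model of this is the GUP [2]

$$\Delta x\,\Delta p\ge\tfrac12\{1+\alpha^2(\Delta p)^2\},\tag{1}$$

in units $\hbar=c=G=k_B=1$. Applied heuristically to a black hole, it changes the relation between temperature and mass and suggests that evaporation ends in a remnant [3].

A more dynamical route is to deform the Dirac equation and compute its tunneling rate. Chen, Wu and Yang [4] and Gangopadhyay [5] did this to order $\alpha^2$ in the Hamilton-Jacobi approximation. For the Schwarzschild black hole, [5] reports $T=T_H(1+\alpha^2\omega^2)$ and infers that the GUP leaves the ratio of energy to temperature unchanged. It extends this ratio law to a resummed GUP and trades $\omega$ for the horizon radius through an undetermined calibration factor. Tao, Wang and Yang [6] carried the Hamilton-Jacobi calculation to all orders in $\alpha$, including angular momentum. To our knowledge this is the strongest result for a deformation tied to the static frame. It remains a formal series at leading order in $\hbar$. As its authors note, it also rests on an assumption about the momentum close to the horizon, where the expansion fails.

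More is known for deformations tied to infalling frames. The near-horizon problem has been solved in momentum space [7, 8], and dispersion has been found to average the surface gravity over a broadened horizon [9]. Coutant and Weinfurtner [10] expressed the low-frequency temperature of a scalar model through its zero-frequency modes and evaluated it for a solvable flow. Del Porro, Liberati and Schneider [11] matched the tunneling and Bogoliubov methods in the low-energy adiabatic regime. We borrow the momentum-space method and the use of zero-frequency modes from these works.

In this paper we treat the deformed equation of [5] as an exact scattering problem. With $\rho$ the proper distance from the horizon and $N=\sqrt{-g_{tt}}$, its radial temperature at low frequency turns out to be

$$\frac1{T_0}=\frac2\alpha\left(\int_0^\infty\frac{e^{-\rho/\alpha}}{\sqrt{N(\rho)}}\,d\rho\right)^2\tag{2}$$

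for every $\alpha$. We first derive this formula and its extension to general GUPs. We then turn to finite frequencies, to the status of the tunneling method and to angular momentum. The thermodynamics of the Schwarzschild black hole is discussed last.

We consider the metric

$$ds^2=-f(r)\,dt^2+\frac{dr^2}{g(r)}+r^2d\Omega^2,\tag{3}$$

where $f$ and $g$ are smooth, positive for $r>r_H$, and have simple zeros at $r_H$. Put $\rho=\int_{r_H}^r dr/\sqrt g$ and $N=\sqrt f$. A slice of constant $t$ continues through the horizon as the Einstein-Rosen bridge $-\infty<\rho<\infty$. On it $r$ is even and $N$ is odd, with

$$N=\kappa\rho\left(1-\tfrac1{12}R\rho^2+\dots\right).\tag{4}$$

Here $\kappa=2\pi T_H$ is the surface gravity and $R$ is the scalar curvature of the $(t,r)$ sector at the horizon. As $\rho\to\infty$ we assume $dr/d\rho\to1$, $N\to1$ and $N'=O(\rho^{-2})$, with the higher derivatives of $N$ bounded.

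In the radial sector the two chiralities decouple, and the outgoing one has the Hamiltonian $H_0=-i(N\partial_\rho+\frac12N')$. The deformed equation of [5] is $i\partial_t\psi=H_0(1-\alpha^2\partial_\rho^2)\psi$, where we read the $\partial_j\partial^j$ of that paper as the Laplacian along the slice. More generally, let the physical momentum be $p=k/K(\alpha k)$ with $k=-i\partial_\rho$, and set $\chi=K^{-1}\psi$. Then

$$iK(\alpha k)\,\partial_t\chi=H_0\chi,\tag{5}$$

and the natural norm is $\int\bar\chi K\chi\,d\rho$. The case of [5] is $K(q)=1/(1+q^2)$, which we call the quadratic GUP.

We call $K$ admissible if it is even, positive for real $q$, equal to 1 at $q=0$, and holomorphic in a strip $|\mathrm{Im}\,q|\le2\delta$, where $|K^{(m)}(q)|\le C_m(1+|q|)^{-2-m}$ for all $m$. It then acts by convolution with a real even kernel $\mathcal K$ satisfying $|\mathcal K(x)|\le Ce^{-2\delta|x|}$. For the quadratic GUP, $\mathcal K=\frac12e^{-|x|}$. The class contains $e^{-q^2}$ and the reciprocal of every positive, even, nonconstant polynomial equal to 1 at the origin. Any GUP series can therefore be matched to any finite order.

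Introduce $x=\rho/\alpha$, $h=\alpha\kappa$, $\nu(x)=N(\alpha x)/h$ and $\epsilon=\omega/\kappa$. A mode of Killing frequency $\omega$ obeys

$$-i(\nu\chi'+\tfrac12\nu'\chi)=\epsilon K\chi .\tag{6}$$

For $u=|\nu|^{1/2}\chi$ this is equivalent to

$$u=c+i\epsilon Vu,\qquad (Vu)(x)=\int_{[0,x]}|\nu|^{-1/2}K\big(|\nu|^{-1/2}u\big)\,dy .\tag{7}$$

The integral is the unoriented one between $0$ and $x$, and $c$ takes the constant values $c_\pm=u(0^\pm)$ on the two half-lines.

The constants $c_\pm$ are free because a deformed ray, traced backwards, reaches $\rho=0$ and $|k|=\infty$ in finite time. The horizon thus supplies two incoming channels. We take them to be the modes $\chi^\pm$ with singular parts $(x\pm i0)^{-1/2}$, that is, $(c_+,c_-)=(1,\mp i)$. These singular parts contain only positive and only negative momenta, respectively. We choose the state in which the first channel is empty and the second is filled, which at $\alpha=0$ is the usual prescription [12]. This state and the continuation across the bridge are our only physical inputs besides the field equation.

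The key observation is that (6) has an exact flux,

$$J(x)=\nu|\chi|^2-2\epsilon X(x),\qquad X(x)=\int_x^\infty\! dy\int_{-\infty}^x\! dz\;\mathcal K(y-z)\,\mathrm{Im}\big[\bar\chi(y)\chi(z)\big].\tag{8}$$

Indeed, (6) gives $(\nu|\chi|^2)'=-2\epsilon\,\mathrm{Im}(\bar\chi K\chi)$, while $X'=-\mathrm{Im}(\bar\chi K\chi)$ because $\mathcal K$ is real and even. So $J$ takes constant values $J_\pm$ on the two half-lines. For a plane wave in constant $\nu$, it is the density times the group velocity.

Evaluating (8) at $x=0^\pm$ gives $J_\pm=\pm|c_\pm|^2-2\epsilon X(0)$. Each channel therefore injects the total flux $J_+-J_-=2$. The occupation number $n$ of the radiation at $\rho=+\infty$ is the fraction of the flux of $\chi^-$ that goes to the right. Since $\chi^-(x)=i\chi^+(-x)$, this equals the fraction of the flux of $\chi^+$ that goes to the left. Hence

$$n(\omega)=-\tfrac12J_-=\tfrac12+\epsilon X(0),\qquad\text{evaluated on }\chi^+ .\tag{9}$$

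We write $n=1/(e^{\Theta}+1)$, so that $e^{-\Theta}$ is the Boltzmann factor. The temperature is $T(\omega)=\omega/\Theta$, and $\beta=1/T_0=\Theta'(0)$.

To solve (7) we use the norm $\|u\|=\sup e^{-\delta|x|}|u(x)|$. Let $\ell(x)=\min(|x|,1/h)$, so that $|\nu|\ge\ell/C$, and let $U(x)=\sup_y e^{-\delta|x-y|}|u(y)|$. The elementary bound $\int e^{-\delta|x-y|}|\nu(y)|^{-1/2}dy\le C(1+\ell(x))^{-1/2}$ gives

$$|Vu(x)|\le\frac{C\|u\|\,e^{\delta|x|}}{1+\ell(x)},\qquad |X(x)|\le\frac{C\,U(x)^2}{1+\ell(x)} .\tag{10}$$

The constants are finite for every $h$ and uniform for $h\le1$. Thus $V$ is bounded, and for $|\epsilon|<1/\|V\|$ the unique solution is the convergent series $u=\sum_m(i\epsilon V)^mc$. Through (9) this gives a convergent power series for $n(\omega)$.

Any solution of finite norm is in fact bounded, provided $\epsilon$ or $h$ is small. In either case $|\epsilon|/(1+\ell(x))$ is small outside a bounded interval, so (8) and (10) give $|u(x)|^2\le C'+\frac12U(x)^2$ everywhere. Multiplying by $e^{-2\delta|x-x_1|}$ and taking the supremum over $x$ yields $U(x_1)^2\le2C'$.

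At $\epsilon=0$ the mode $\chi^+$ equals $\nu^{-1/2}$ for $x>0$ and $-i|\nu|^{-1/2}$ for $x<0$. Inserting it in (9) and comparing with $n=\frac12-\frac14\beta\omega+O(\omega^2)$, we obtain

$$\boxed{\;\beta=\frac4\alpha\int_0^\infty\!\!\int_0^\infty\frac{\mathcal K\big((\rho+\rho')/\alpha\big)}{\sqrt{N(\rho)N(\rho')}}\,d\rho\,d\rho'\;}\tag{11}$$

for every metric (3), every admissible GUP and every $\alpha>0$. For the quadratic GUP the integral factorizes and gives (2). For the Rindler lapse $N=\kappa\rho$ it equals $2\pi/\kappa$, whatever the GUP.

Equation (11) can be written as $\beta=2\int_{-\infty}^\infty\mathcal K(x)\Phi(\alpha x)\,dx$, with

$$\Phi(s)=\int_0^{|s|}\frac{d\rho}{\sqrt{N(\rho)N(|s|-\rho)}}=\frac\pi\kappa\left(1+\frac{Rs^2}{32}+\dots\right).$$

The substitution $\rho=|s|\tau$ shows that $\Phi$ is smooth and even. Taylor's theorem then gives the complete small-$\alpha$ expansion

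$$\beta\sim2\,\big[K(-i\alpha\partial_s)\Phi\big]_{s=0}.\tag{12}$$

For the quadratic GUP we can also describe the spectrum when neither $\alpha$ nor $\omega$ is small. On $x>0$, (6) becomes

$$u'=i\epsilon\nu^{-1/2}\psi,\qquad\psi''=\psi-\nu^{-1/2}u,\tag{13}$$

and $X=-\mathrm{Im}(\bar\psi\psi')$. The coefficients are integrable at $0$, so the values of $(u,\psi,\psi')$ there determine the solution. For $\epsilon\ne0$ the flux polarizes to the conserved nondegenerate form $\bar u_1u_2-i\epsilon(\bar\psi_1\psi_2'-\bar\psi_1'\psi_2)$.

At infinity we use Levinson's theorem [13]. Suppose a coefficient matrix has an integrable derivative and simple limiting eigenvalues, and the real parts of any two eigenvalues either coincide or stay apart. Then there is a basis of solutions asymptotic to the eigenvectors times the exponentials of the integrated eigenvalues. Here the eigenvalues are $iq$ with $q(1+q^2)=\epsilon/\nu$. So there is one outgoing wave, one growing solution and one decaying solution.

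Let $(d,\varphi_0,\varphi_1)$ be the data of the decaying solution at $0$, and set $Z=\bar\varphi_0\varphi_1$. Its flux vanishes, so $|d|^2=-2\epsilon\,\mathrm{Im}Z$. The bounded solutions are exactly those orthogonal to it in the conserved form. Imposing this on both sides of the bridge gives

$$\bar d\,c_\pm=i\epsilon\big(\pm\bar\varphi_0\psi'(0)-\bar\varphi_1\psi(0)\big).$$

If $Z\neq0$, these equations fix $\psi(0)$ and $\psi'(0)$. For $(c_+,c_-)=(1,-i)$ they give $\bar\psi\psi'=-i|d|^2/(2\epsilon^2Z)$ at $x=0$, and (9) becomes

$$n(\omega)=\tfrac12\big[1-\sin(2\arg Z)\big].\tag{14}$$

The decaying solution can be chosen locally analytic in $\epsilon$, and it has $\psi=e^{-x}$ at $\epsilon=0$. Hence $Z$ can vanish only at isolated frequencies. The whole radial spectrum is thus fixed by a single phase, and $0\le n\le1$.

We now return to a general admissible GUP and ask what the tunneling method computes. Keep $\omega$ fixed, let $\alpha\to0$, and write $V_0$ for $V$ with $\nu=x$. By (10), the parts of $V$ and $V_0$ beyond $|x|=x_0$ have norm $O(1/\ell(x_0))$, and dominated convergence applies on $|x|\le x_0$. So $V\to V_0$ in norm. The same tail bound and the Arzelà-Ascoli theorem show that $V_0$ is compact. Therefore $1-i\epsilon V$ has a uniformly bounded inverse for small $\alpha$, provided $u=i\epsilon V_0u$ has no nonzero solution.

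Such a solution would be bounded, as shown above, so we may take the Fourier transform of $\chi$. It obeys $i(q\partial_q+\frac12)\hat\chi=\epsilon K\hat\chi$. For real $\epsilon$ no solution is supported at $q=0$, and so

$$\hat\chi=b_\pm|q|^{-1/2-i\epsilon}\exp\left(-i\epsilon\int_0^q\frac{K(s)-1}{s}\,ds\right),\qquad q\gtrless0 .\tag{15}$$

At large $|q|$ this is $b_\pm|q|^{-1/2}$ times a constant phase, up to an integrable remainder. Thus $\chi$ is a continuous function plus multiples of $b_\pm(x\pm i0)^{-1/2}$. The condition $c=0$ forces $b_\pm=0$, as required. We also learn that the limiting mode $\chi^+$, which we call $\chi_0$, has $b_-=0$.

Next expand $\nu\sim x+\sum_{l\ge1}\nu_l\alpha^{2l}x^{2l+1}$ and $\chi^+\sim\sum_j\alpha^{2j}\chi_j$. With $L_l=-i\big(x^{2l+1}\partial_x+(l+\frac12)x^{2l}\big)$, we must solve

$$(L_0-\epsilon K)\chi_j=-\sum_{l=1}^j\nu_lL_l\chi_{j-l}.\tag{16}$$

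In momentum space $L_l$ is a differential operator that lowers the degree by $2l$. We may therefore take $\hat\chi_j=0$ for $q<0$ and integrate (16) inward from $q=+\infty$. By induction, $\partial_q^m\hat\chi_j=O(q^{-1/2-2j-m})$ at infinity. Near $q=0$, $\hat\chi_j$ is a finite sum of terms $q^{-1/2-i\epsilon-2j}(\ln q)^s$ times analytic functions. The powers are never negative integers, so analytic continuation in the exponent defines these terms as distributions solving (16) on the whole line.

For $j\ge1$ the functions $\chi_j$ and $x\chi_j'$ are continuous and polynomially bounded, so they leave $c_\pm$ unchanged. The sum over $j<m$ solves (6) up to $\alpha^{2m}$ times a polynomially bounded function. It therefore solves (7) up to $O(\alpha^{2m})$ in norm. By the uniform bound on the inverse, it differs from the exact mode by $O(\alpha^{2m})$. Hence $J_\pm$ have asymptotic expansions in $\alpha^2$, obtained by inserting $\sum\alpha^{2j}\chi_j$ in (8).

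The coefficients of these expansions are independent of $x$, so we may evaluate them as $x\to\pm\infty$. There the behaviour of $\chi_j$ is dictated by the singularity of $\hat\chi_j$ at $q=0$ [14], through

$$\int_0^\infty q^se^{iqx}dq=\Gamma(s+1)\,e^{i\pi(s+1)/2}(x+i0)^{-s-1}$$

and its derivatives with respect to $s$. So $\chi_j$ has one and the same series, in powers and logarithms of $x+i0$, at both ends. Because $\mathcal K$ decays exponentially, $K$ acts on this series through its Taylor expansion. The series therefore solves (6) formally.

A formal solution is unique up to a constant factor, because at each order in $\alpha$ a solution of the homogeneous equation must begin with $x^{-1/2+i\epsilon}$. One such solution is $e^{i\int P\,d\rho}$, where $P=\sum_j\alpha^{2j}P_j(\rho)$ is determined recursively by

$$NP-\tfrac i2N'=\omega\,e^{-i\int P\,d\rho}\,K(-i\alpha\partial_\rho)\,e^{i\int P\,d\rho}.\tag{17}$$

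Each $P_j$ is an odd Laurent series in $\rho$ with a pole of order at most $2j+1$. Setting $\rho=\alpha x$ thus regroups this solution into descending series in $x$, one for each power of $\alpha^2$.

Since $P$ is odd, continuing from $x$ to $-x$ through the upper half-plane multiplies the solution by $e^{-\pi\,\mathrm{Res}P}$, with the residue taken at $\rho=0$. The flux is odd under reflection, so $-J_-/J_+\sim e^{-2\pi\,\mathrm{Re\,Res}P}$. We have proved that, for every fixed $\omega$,

$$\Theta(\omega)\sim2\pi\,\mathrm{Re}\sum_{j\ge0}\alpha^{2j}\,\mathrm{Res}\,P_j\qquad(\alpha\to0).\tag{18}$$

Dropping $N'$ and the derivatives of $P$ in (17) leaves the Hamilton-Jacobi equation $NP=\omega K(\alpha P)$, whose residue is the radial series of [6]. The residue rule is therefore correct to all orders, provided the derivative terms are kept.

They contribute already at the first order. For $K=1-aq^2+\dots$ we find $P_0=(\omega+\frac i2N')/N$ and $P_1=a\omega(iP_0'-P_0^2)/N$. Up to a total derivative, $P_1=-a\omega(\omega^2+\frac14N'^2)/N^3$. Equation (4) gives $\mathrm{Res}\,N^{-3}=R/4\kappa^3$ and $\mathrm{Res}\,N'^2N^{-3}=-R/4\kappa$. Hence

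$$\Theta(\omega)=\frac{2\pi\omega}\kappa\left[1-\frac{a\alpha^2R}4\left(\frac{\omega^2}{\kappa^2}-\frac14\right)+O(\alpha^4)\right].\tag{19}$$

The $\omega^2$ term agrees with [6]. The constant term is missed by the Hamilton-Jacobi approximation, and it dominates for $\omega<\kappa/2$. The ratio law of [5] would require $\Theta=(2\pi/\kappa)(\omega-\alpha^2\omega^3+\dots)$ for $a=1$. This needs both $R=4\kappa^2$ and $R=0$, so it holds for no metric.

We now restore angular momentum, for the quadratic GUP. This matters because a neutral fermion in four dimensions has only partial waves with $\lambda=j+\frac12\ge1$, where $j$ now denotes the total angular momentum. In units of $\alpha$, the Dirac operator of the slice is $D=-i\sigma_3\partial_x+\sigma_1W$ with $W=\alpha\lambda/r$. The undeformed Hamiltonian is $\frac\kappa2\{\nu,D\}$, and we take $\chi=(1+D^2)\psi$. For the Schwarzschild slice, whose scalar curvature vanishes, $-D^2$ is exactly the spinor Laplacian. The mode equations are

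$$Du=\epsilon\,\mathrm{sgn}(x)\,|\nu|^{-1/2}\psi,\qquad(1+D^2)\psi=|\nu|^{-1/2}u .\tag{20}$$

The identity $(y_1^\dagger\sigma_3y_2)'=i[y_1^\dagger Dy_2-(Dy_1)^\dagger y_2]$ shows that the flux $\mathrm{sgn}(x)\,u^\dagger\sigma_3u+2\epsilon\,\mathrm{Re}(\psi^\dagger\sigma_3D\psi)$ is constant on each side. The horizon emits the upper components $c_\pm$ of $u(0^\pm)$ and absorbs the lower ones. At each infinity Levinson's theorem gives one outgoing wave, one incoming wave, two decaying solutions and two growing solutions.

Consider the bounded mode with no absorbed components and no outgoing wave on the left. Write $(c_+,c_-)=A_+(1,-i)+A_-(1,i)$. By flux conservation, the empty and filled channels feed the outgoing wave on the right with probabilities in the ratio $|A_+|^2:|A_-|^2$. The Boltzmann exponent, with the greybody factor removed, is therefore $\Theta_\lambda=\ln|A_+/A_-|^2$.

We need two facts about the half-line $x>0$ as $\epsilon\to0^+$. The symmetry $\chi(x)\to\sigma_3\chi(-x)$ transfers them to $x<0$.

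(i) In the variables $(u,\psi,D\psi)$, the four-dimensional space of bounded solutions tends to the space of polynomially bounded solutions of the limiting system.

(ii) In the variables $Y=(u/\epsilon,\psi,D\psi)$, the three-dimensional space of bounded solutions with no outgoing wave tends to the space of decaying solutions of the limiting system.

Both spaces in (i) consist of the solutions growing more slowly than $e^{x/2}$. Such a space depends continuously on $\epsilon$, because exponential dichotomies persist under uniformly small perturbations [15].

To prove (ii), write (20) as $DY=BY$, where the $3\times3$ matrix $B(\nu,\epsilon)$ does not act on spinor indices. Its eigenvalues solve $k(1+k^2)=\epsilon/\nu$. They are simple, with $k_0\simeq\epsilon/\nu$ real and $k_{1,2}\simeq\pm i$. Diagonalizing $B$ on $x\ge x_0$, with $x_0$ large, gives three blocks

$$y_m'=(i\sigma_3k_m+W\sigma_2)\,y_m,\qquad m=0,1,2,\tag{21}$$

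coupled by terms that are $O(x^{-2})$ uniformly in $\epsilon$. The blocks $m=1,2$ have uniform exponential dichotomies.

For the block $m=0$, put $w(x)=\int_0^xW\,dy$ and $\Lambda(x)=e^{-w(\min(x,1/\epsilon))}$. Its propagator from $s$ back to $x\le s$ has norm at most $e^{w(s)-w(x)}$, since $i\sigma_3k_0$ is anti-Hermitian. For $\epsilon x\ge\tau_1$, with $\tau_1$ large, its eigenvalues are imaginary. Diagonalizing it there leaves an error $O(1/(\epsilon x^2))$, whose integral is uniformly bounded. So the propagator is bounded by $C\Lambda(x)/\Lambda(s)$ throughout. It also follows that the incoming solution $y_*$ equals the incoming eigenvector up to a phase and an error $O(1/(\epsilon x))$.

In the variable $\tau=\epsilon x$, $y_*$ therefore converges, up to a phase, to a solution of $dy/d\tau=(ih\sigma_3+\lambda\sigma_2/\tau)y$. This limit carries flux, so it is not the solution regular at $\tau=0$. Hence the ratio $\zeta$ of its $\sigma_2=+1$ and $\sigma_2=-1$ components vanishes as $\tau\to0$. Choose $\tau_0$ so that, for small $\epsilon$, $y_*$ has $|\zeta|<1$ at $x=\tau_0/\epsilon$ and $k_0<W/2$ on $x_0\le x\le\tau_0/\epsilon$. The equation $\zeta'=2W\zeta+ik_0(1-\zeta^2)$ preserves $|\zeta|\le1$ inward and gives

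$$|\zeta(x)|\le e^{2w(x)-2w(\tau_0/\epsilon)}+2\int_x^{\tau_0/\epsilon}k_0\,e^{2w(x)-2w(s)}ds\;\longrightarrow\;0$$

at fixed $x$. The logarithmic derivative of the $\sigma_2=-1$ component is $-W+O(k_0)$. After normalization at $x_0$, $y_*$ is thus bounded by $C\Lambda$ and tends pointwise to the decaying zero mode of $D$.

Finally we include the coupling by variation of constants. We integrate the exponentially decaying components from $x_0$ and all the others from infinity. In the norm $\sup|y|/\Lambda$ the resulting operator is $O(1/x_0)$, uniformly in $\epsilon$. Its Neumann series, applied to $y_*$ and to the two exponentially decaying solutions, spans the space in (ii). Each term converges as $\epsilon\to0$ by dominated convergence. This proves (ii).

We apply (i) on the right and (ii) on the left, and match $\psi$ and $D\psi$ at $x=0$. In the limit, $u=c_+e^{w\sigma_2}(1,0)^T$ on the right. The function $\psi$ is the polynomially bounded solution of $(1+D^2)\psi=\nu^{-1/2}u$ with the source restricted to $x>0$. On the left, $\tilde u=u/\epsilon$ is the decaying solution of $D\tilde u=-|\nu|^{-1/2}\psi$ whose lower component vanishes at $0$. It is unique because the decaying zero mode $v=e^w(1,i)^T$ has a nonzero lower component. The six conditions on seven parameters thus have full rank in the limit, so the exact mode converges to this solution.

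Integrating $(v^\dagger\sigma_3\tilde u)'=-i|\nu|^{-1/2}v^\dagger\psi$ over $x<0$ and using $D^2=-\partial_x^2+W^2+\sigma_2W'$, we get $c_-/c_+=-i\epsilon I+o(\epsilon)$, with $I$ the double integral below. Since $(A_+-A_-)/(A_++A_-)=ic_-/c_+$, it follows that $\Theta_\lambda=4\epsilon I+o(\epsilon)$. The exact inverse temperature of the partial wave is therefore

$$\boxed{\;\beta_\lambda=\frac4\kappa\int_{-\infty}^0\!dy\int_0^\infty\!dz\;\frac{e^{w(y)}\,G(y,z)\,e^{w(z)}}{\sqrt{|\nu(y)|\,\nu(z)}}\;}\tag{22}$$

where $G$ is the Green function of $1-\partial_x^2+W^2+W'=1+(\partial_x+W)(-\partial_x+W)$ on the line. It is positive and decays exponentially, so $0<\beta_\lambda<\infty$ for every $\alpha$. Setting $\lambda=0$ returns (2).

We now apply these results to the Schwarzschild black hole, with the quadratic GUP unless stated otherwise. Here $N=\tanh\eta$, $\rho=2M(\eta+\sinh\eta\cosh\eta)$, $\kappa=1/4M$ and $R=8\kappa^2$. Equation (19) becomes

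$$T(\omega)=T_H\left[1+2\alpha^2\omega^2-\frac{\alpha^2}{32M^2}+O(\alpha^4)\right].\tag{23}$$

The coefficient of $\omega^2$ has twice the magnitude found in [5], in agreement with [4, 6], because the residue of $f^{-2}$ at the horizon is $4M$ rather than $2M$.

The exact radial result (2) reads

$$\beta(M)=\frac{32M^2}\alpha\left(\int_0^\infty e^{-(2M/\alpha)(\eta+\sinh\eta\cosh\eta)}\cosh^2\!\eta\,\sqrt{\coth\eta}\;d\eta\right)^2 .\tag{24}$$

The lapse is an increasing function of $\rho/M$ and satisfies $N<\min(1,\kappa\rho)$. By (2), $T_0$ therefore decreases strictly with $M$, and

$$T_0<\min\left(\frac1{8\pi M},\frac1{2\alpha}\right),\qquad\lim_{M\to0}T_0=\frac1{2\alpha}.\tag{25}$$

There is no critical mass at which this temperature vanishes, diverges or becomes complex. Moreover $n\ge0$ by (14) and $n\to\frac12$ at low frequency, so the radial emission does not stop at any positive mass.

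For large $M$ we insert $(N/\kappa\rho)^{-1/2}=1+\frac13(\kappa\rho)^2-\frac15(\kappa\rho)^4+\dots$ in (2) and find

$$\beta\sim8\pi M\left(1+\frac{\alpha^2}{32M^2}-\frac{41\,\alpha^4}{4096M^4}+\dots\right).\tag{26}$$

This series diverges. The function $(N/\kappa\rho)^{-1/2}$ has a branch point at $\rho=i\pi M$, where $\eta=i\pi/2$, and the integral in (2) multiplies its Taylor coefficient of order $2m$ by $\Gamma(2m+\frac12)$. Hence (24) cannot be reached by adding up the perturbative corrections.

The resummed GUP of [5] corresponds to $K=1-q^2$. This is not admissible, but an admissible $K$ can agree with it to any order. The expansion (12) then terminates, and to that order

$$T_0=\frac{T_H}{1+\alpha^2/32M^2}.\tag{27}$$

This has the functional form proposed in [5]. The coefficient is now determined, and its sign is the opposite one.

Following [5], we use the radial temperature in the first law. Equations (24) and (26) give

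$$S=\int_0^M\beta\,dM'=\frac A4+\frac{\pi\alpha^2}8\ln A+\text{const}+O(\alpha^4/A),\qquad A=16\pi M^2 .\tag{28}$$

Since the temperature depends on the mode, this choice is a convention, and (25) and (28) refer to the radial sector only. For a partial wave at large $M$ we have $W=2\lambda h+O(h^3x^2)$. For constant $W$ and $\nu=x$, (22) equals $(2\pi/\kappa)(1+W^2)^{-1/2}$. Adding the curvature term of (26) gives

$$\beta_\lambda=8\pi M\left[1-\frac{(4\lambda^2-1)\,\alpha^2}{32M^2}+O(\alpha^3/M^3)\right].\tag{29}$$

The $\lambda^2$ term reproduces that of [6]. At low frequency and large mass, the waves with $\lambda\ge1$ are thus hotter than $T_H$, while the radial sector is colder.

To conclude, the deformed Dirac equation has an exact flux that reduces the Hawking spectrum to the overlap (9) between the two sides of the horizon. It gives the low-frequency temperature (11) for every admissible GUP and every value of the minimal length. For the quadratic GUP we also obtained the spectrum (14) and the temperature (22) of each partial wave. The tunneling series is the asymptotic expansion of the exact radial spectrum once its derivative terms are restored, and these terms invalidate the ratio law. For the Schwarzschild black hole, every one of these low-frequency temperatures is finite and positive at every mass, and no calibration factor is needed. The results assume a fixed background, the static preferred frame and the horizon state described above. Massive particles, back reaction and GUPs with a bounded range of $k$ are not treated non-perturbatively here.
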